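\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fdiv}{\mathsf{div}}
\newcommand{\Eq}{\mathsf{E}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ppoly}{\mathsf{P}/\mathsf{poly}}
\newcommand{\Smod}{S_{\mathsf{mod}}}
\newcommand{\Sbool}{S_{\mathsf{bool}}}
\newcommand{\vol}{\operatorname{vol}}

\title{Presburger Functional Synthesis:\\ Tight Bounds for Every Number of Outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
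A Skolem circuit for a Presburger specification maps inputs to outputs that satisfy the specification whenever such outputs exist. Akshay, Balasubramanian, Chakraborty and Zetzsche showed that specifications of size $L$ have Skolem circuits of size $2^{L^{O(1)}}$, and that exponential size is sometimes needed. We determine the worst-case size in terms of both $L$ and the number $m$ of outputs. If no modulo constraint involves an output, it is $(L/m)^{\Theta(m)}$ throughout the range $1\le m\le L/2$. The upper bound is achieved by a deterministic algorithm. The lower bound is unconditional and holds even when constants of any length are free. For fixed $m$, the size lies between $L^{m-o(1)}$ and $L^{m+O(1)}$. For arbitrary specifications the worst-case size is $2^{\Theta(L)}$, and for each fixed $m$ it is polynomial if and only if $\NP\subseteq\Ppoly$. A key ingredient is an algorithm that solves integer programs with $m$ variables and a $w$-bit constraint matrix in time $(2+w/m)^{O(m)}$, up to a polynomial factor.
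\end{abstract}

\section{Introduction}

Functional synthesis turns a logical description of the acceptable outputs into a function that produces one of them. Akshay, Balasubramanian, Chakraborty and Zetzsche~\cite{ABCZ} studied this task for quantifier-free Presburger formulas. They represent the function by a \emph{Presburger circuit}, which is built from affine maps, maxima, zero tests and divisions by constants. Their main theorem constructs such a circuit in time $2^{L^{O(1)}}$ from a specification of size $L$. They also give specifications of size polynomial in $n$ that need circuits of size $2^{\Omega(n)}$.

These bounds leave the exponent undetermined, and they do not say what causes the blow-up. For a single output and suitably restricted modulo constraints, synthesis takes polynomial time~\cite{ABCZ}. Already for two outputs, the polynomial-time results of~\cite{ABCZ} require a normal form that may be expensive to reach.

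As an example, consider a plant with $m$ recipes, where recipe $j$ is run $y_j$ times and yields $c_j$ items per run. Each of $k$ raw materials may be replaced, for the whole order, by a substitute. Given stock levels $x_i,x_i'$ and an order of $x_0$ items, a valid plan satisfies
\[
\bigwedge_{j=1}^m y_j\ge0\;\wedge\;\sum_{j=1}^m c_jy_j\ge x_0\;\wedge\;
\bigwedge_{i=1}^k\Big(\sum_{j=1}^m a_{ij}y_j\le x_i\;\vee\;\sum_{j=1}^m a'_{ij}y_j\le x'_i\Big).
\]
The general construction of~\cite{ABCZ} goes through the $2^k$ disjuncts of the disjunctive normal form. For each of them it tries a number of candidates that is exponential in the length of the coefficients. We show that both costs are avoidable. The exponent of the circuit size is governed by the number of outputs.

\medskip\noindent{\bf Our contributions.} Call a specification \emph{modulo-free} if none of its modulo constraints involves an output. Let $L$ be its size and $m$ its number of outputs.
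\begin{enumerate}
\item We give \emph{matching bounds for modulo-free specifications}.
\begin{enumerate}
\item The worst-case size of Skolem circuits is $(L/m)^{\Theta(m)}$ for all $1\le m\le L/2$, and this is also the time needed to construct them (Theorem~\ref{thm:main}). The lower bound counts only gates, so it is not affected by the length of the constants in the circuit.
\item The logarithm of the worst-case size is $m\log(L/m)\pm O(m\log\log L+\log L)$ (Theorem~\ref{thm:sharp}). For fixed $m$, this determines the degree of the polynomial up to an absolute additive constant.
\end{enumerate}
\item We solve \emph{integer programs} with $m$ variables and a matrix of $w$ bits in deterministic time $(2+w/m)^{O(m)}$, up to a polynomial factor (Theorem~\ref{thm:ip}). This is what allows the bound in 1(a) to cover the whole range of $m$.
\item We extend the analysis to \emph{general specifications}.
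\begin{enumerate}
\item The worst-case size is $2^{\Theta(L)}$. The bound in 1(a) also holds for all specifications that are modulo-tame in the sense of~\cite{ABCZ} (Theorem~\ref{thm:general}).
\item For each fixed $m\ge1$, polynomial-size Skolem circuits always exist if and only if $\NP\subseteq\Ppoly$ (Theorem~\ref{thm:boolean}). The ``only if'' direction is from~\cite{ABCZ}.
\item A block of existential quantifiers can be eliminated in time $2^{O(L)}$, which is optimal. The $\exists^*\forall^m$ fragment over $\langle\Z;+,<,0,1\rangle$ is $\NP$-complete for every fixed $m$, extending the case $m=1$ of~\cite{ABCZ} (Corollaries~\ref{cor:qe} and~\ref{cor:np}).
\end{enumerate}
\end{enumerate}

\noindent{\em Structure.} Sections~\ref{sec:prelim} and~\ref{sec:problem} fix notation and define the problem. Section~\ref{sec:main} treats modulo-free formulas, using the algorithm of Section~\ref{sec:ip}. Section~\ref{sec:general} treats general formulas, and Section~\ref{sec:conclusion} says what remains open. Two routine proofs are in the appendix.

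\medskip\noindent{\em Related Work.} The upper bound of~\cite{ABCZ} rests on the quantifier elimination procedure of Haase, Krishna, Madnani, Mishra and Zetzsche~\cite{HKMMZ}; see also~\cite{CMS}. Like~\cite{HKMMZ}, we look for solutions close to vertices of polyhedra, using the proximity argument of Cook, Gerards, Schrijver and Tardos~\cite{CGST}. The difference is that our circuits compute the displacement from the vertex and do not enumerate it. For one system of inequalities in fixed dimension $m$, Eisenbrand and Shmonin~\cite{ES}, extending Kannan~\cite{Kannan92}, split the right-hand sides into polynomially many regions with boundedly many candidate solutions each. The degree of their bound grows superlinearly in $m$.

Reis and Rothvoss~\cite{RR} solve general integer programs in randomized time $(\log m)^{O(m)}$, up to a polynomial factor. Our algorithm is faster when $w/m=(\log m)^{o(1)}$. Grouping slacks into dyadic ranges goes back to~\cite{HL,CHKM}. It was used for algorithms in~\cite{EHN} and by Dadush, Eisenbrand and Rothvoss~\cite{DER}, whose running time $2^{O(m)}\prod_j\log(u_j+1)$ applies to equations with bounded variables $0\le y_j\le u_j$. We need no such bounds, because a product of slacks can be bounded instead. Product bounds originate with Gomory~\cite{Gomory}. Their derivation from Vaaler's inequality is due to Aliev and coauthors~\cite{ACH,AAJO}, and Lemma~\ref{lem:product} is their argument written for inequalities.

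The lower bounds in~\cite{HKMMZ,ABCZ} come from sets with doubly exponential periods. Our hard formulas also multiply by a bounded number one digit at a time, but in a base adapted to $L/m$. We replace the period argument by a parity argument, modelled on the midpoint lemma of Lubin, Vielma and Zadik~\cite{LVZ}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and constants hidden in $O$, $\Omega$ and $\Theta$ are absolute unless stated otherwise.

\paragraph{Formulas}
As in~\cite{ABCZ}, a quantifier-free formula is a tree whose inner nodes are labelled $\wedge$ or $\vee$. Its leaves, the \emph{atoms}, are inequalities $t\ge0$ and modulo constraints $t\equiv r$ or $t\not\equiv r\pmod M$. Here $t$ is an affine term with integer coefficients and $0\le r<M$. An equation abbreviates two inequalities. The size $|\varphi|$ adds up the number of nodes, the number of variables and the binary lengths of the constants. Summands with coefficient $0$ are not written, and every other coefficient is counted.

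\paragraph{Matrices}
Let $A\in\Z^{h\times m}$ have rows $\bar a_1,\dots,\bar a_h$. For a set $B$ of row indices, $A_B$ is the corresponding submatrix, and we use the same notation for vectors. We call $B$ a \emph{basis} if $A_B$ is square and invertible. The \emph{weight} of $A$ is
\[ w(A)=\sum_{i,j}\lceil\log(1+|a_{ij}|)\rceil . \]
Every subdeterminant of $A$, in absolute value, and every $\|\bar a_i\|_1$ is at most $\prod_{i,j}(1+|a_{ij}|)\le2^{w(A)}$.

\paragraph{The growth function}
Put $\Phi(L,m)=(2+L/m)^m$ for $L,m\ge1$. This function is nondecreasing in both arguments, and for $c\ge1$ it satisfies
\begin{equation}\label{eq:phi}
\max(2^m,L)\le\Phi(L,m)\le2^{L+m},\qquad
\Phi(cL,cm)=\Phi(L,m)^c,\qquad
\binom{L+m}{m}\le\Phi(L,m)^3 .
\end{equation}
Moreover, $\Phi(L,m)\le(L/m)^{2m}$ when $L\ge2m$. See Appendix~\ref{app:phi}.

\paragraph{Results that we use}
\begin{fact}[Vaaler~\cite{Vaaler}]\label{fact:vaaler}
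If $V$ is an $m$-dimensional linear subspace of $\R^h$, then $V\cap(-1,1)^h$ has $m$-dimensional volume at least $2^m$.
\end{fact}

\begin{fact}[Dadush, Peikert and Vempala~\cite{DPV}, based on~\cite{MV}]\label{fact:enum}
Given a rational ellipsoid $\mathcal E\subseteq\R^m$ and a rational vector $\bar c$, one can list $(\bar c+\mathcal E)\cap\Z^m$ in deterministic time $2^{O(m)}G(\mathcal E)$ times a polynomial in the input length. Here $G(\mathcal E)$ is the largest number of integer points in a translate of $\mathcal E$.
\end{fact}

\begin{fact}[Reis and Rothvoss~\cite{RR}]\label{fact:rr}
There is a randomized algorithm that, with high probability, finds an integer solution of a system $A\bar y\le\bar b$ in $m$ variables if one exists. It runs in time $(\log 4m)^{O(m)}$ times a polynomial in the input length.
\end{fact}

We also use that a deterministic computation of $T$ steps on inputs of a given length at most $T$ can be turned, in time $T^{O(1)}$, into a Boolean circuit of size $T^{O(1)}$.

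\section{Presburger Functional Synthesis}\label{sec:problem}

A \emph{specification} is a quantifier-free formula $\varphi(\bar x,\bar y)$ with inputs $\bar x=(x_1,\dots,x_n)$ and outputs $\bar y=(y_1,\dots,y_m)$, where $m\ge1$. A \emph{solution} for $\bar u\in\Z^n$ is a vector $\bar z\in\Z^m$ such that $\varphi(\bar u,\bar z)$ holds.

\paragraph{Skolem circuits}
A \emph{Presburger circuit}~\cite{ABCZ} is an acyclic circuit over $\Z$. Besides input gates, it has gates for affine functions with integer coefficients and three kinds of \emph{nonlinear} gates:
\[
\max(a,b),\qquad
\Eq(a,b)=\begin{cases}b&\text{if }a=0,\\0&\text{otherwise,}\end{cases}\qquad
\fdiv_d(a)=\lfloor a/d\rfloor\quad\text{for a constant }d\ge1 .
\]
Its size is the number of gates and wires plus the total binary length of its constants. It is a \emph{Skolem circuit} for $\varphi$ if it outputs a solution for every $\bar u$ that has one.

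Let $S(L,m)$ be the least $s$ such that every modulo-free specification of size at most $L$ with at most $m$ outputs has a Skolem circuit of size at most $s$. Define $\Smod(L,m)$ in the same way for arbitrary specifications.

\paragraph{Basic constructions}
\begin{lemma}\label{lem:basic}
Each of the following can be constructed in polynomial time.
\begin{enumerate}
\item[(a)] A circuit computing the truth value, $0$ or $1$, of a given quantifier-free formula, with $O(1)$ nonlinear gates per atom.
\item[(b)] A circuit of size $k\,|\varphi|^{O(1)}$ that receives $\bar u$ and $k$ vectors, and outputs a solution for $\bar u$ if one of these vectors is a solution.
\item[(c)] Given a Boolean circuit $G$ that reads and writes at most $b$ integers from $[-2^b,2^b)$ in binary, a Presburger circuit of size $O(|G|)+b^{O(1)}$ computing the same function on this range.
\end{enumerate}
\end{lemma}
\begin{proof}
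(a) The truth value of $t\ge0$ is $\max(t+1,0)-\max(t,0)$. That of $t\equiv r\pmod M$ is $\Eq(t-M\fdiv_M(t)-r,1)$. On $\{0,1\}$, disjunction is $\max$ and negation is $a\mapsto1-a$.

(b) Start with $\bar y=\bar0$. For each vector $\bar z$ in turn, compute the truth value $\chi$ of $\varphi(\bar u,\bar z)$ and replace each $y_j$ by $y_j+\Eq(1-\chi,z_j-y_j)$.

(c) Encode $c$ by the bits of $c'=c+2^b$. Bit $j$ is $\fdiv_{2^j}(c')-2\fdiv_{2^{j+1}}(c')$. Simulate the gates of $G$ as in (a), and recover each output integer with an affine gate.
\end{proof}

\section{Synthesis for Modulo-free Formulas}\label{sec:main}

Our main result determines $S(L,m)$ up to a constant factor in the exponent.

\begin{theorem}\label{thm:main}
For all sufficiently large $L$ and all $1\le m\le L/2$,
\[ S(L,m)=(L/m)^{\Theta(m)} . \]
More precisely:
\begin{enumerate}
\item[(a)] For any modulo-free specification of size $L$ with $m$ outputs, a Skolem circuit can be constructed in deterministic time $\Phi(L,m)^{O(1)}$. This part holds for all $L$ and $m$.
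\item[(b)] There is a specification of size at most $L$, with one input, at most $m$ outputs and no modulo constraints, all of whose Skolem circuits have $(L/m)^{\Omega(m)}$ nonlinear gates.
\end{enumerate}
\end{theorem}

The second result identifies the leading constant, except when $L/m$ is at most polylogarithmic in $L$.

\begin{theorem}\label{thm:sharp}
For all sufficiently large $L$ and all $1\le m\le L/2$,
\[ \log S(L,m)=m\log(L/m)\pm O(m\log\log L+\log L). \]
Moreover, $S(L,m)\le L^{m+O(1)}$. For each fixed $m$ we have $S(L,m)=\Omega(L^m/\log^{m+1}L)$, with a constant depending on $m$.
\end{theorem}

\subsection*{The upper bounds}

The inputs are unbounded integers, so a Boolean circuit cannot process them directly. We use division gates to compute one anchor point for each basis. Near an anchor, the specification depends on only polynomially many bits, and there a Boolean circuit can take over.

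Steps I to III apply to any specification $\varphi$ of size $L$ with $m$ outputs, modulo-free or not. Write the inequalities of $\varphi$ that involve an output as
\[ \bar a_i\bar y\le t_i(\bar x),\qquad i=1,\dots,\ell . \]
Append $m$ further rows $y_j\le0$. They are not part of $\varphi$ and only serve to give the matrix full rank. We obtain $A\in\Z^{h\times m}$ of rank $m$, with $h=\ell+m$ and $w(A)\le2L$. Let $M\le2^L$ be the product of all moduli in $\varphi$, and put
\[
\Delta=2^{2L},\qquad R=3mM\Delta,\qquad W=\Delta R+1,\qquad \varepsilon_i=(\Delta+1)^{-i}\quad(1\le i\le h).
\]
All these numbers have $L^{O(1)}$ bits.

\paragraph{Step I: Anchors}
Fix an input $\bar u$ and write $t_i=t_i(\bar u)$. For each basis $B$ define
\[ \bar p_B=\lfloor A_B^{-1}\bar t_B\rfloor,\qquad \bar v_B=A_B^{-1}(\bar t_B+\bar\varepsilon_B), \]
where the floor is taken in each coordinate. We call $\bar p_B$ the \emph{anchor} of $B$. The entries of $A_B^{-1}$ are at most $\Delta$ in absolute value, so
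\begin{equation}\label{eq:anchor}
\|\bar v_B-\bar p_B\|_\infty\le1+m\Delta .
\end{equation}
A solution $\bar z$ for $\bar u$ is \emph{$B$-good} if
\begin{enumerate}
\item[(i)] $\|\bar z-\bar p_B\|_\infty\le R$, and
\item[(ii)] for every $i\notin B$, we have $\bar a_i\bar z\le t_i$ if and only if $\bar a_i\bar v_B<t_i+\varepsilon_i$.
\end{enumerate}
To find good solutions we use a form of the proximity theorem of~\cite{CGST}, proved in Appendix~\ref{app:prox}.

\begin{lemma}\label{lem:prox}
For all $\bar z_0\in\Z^m$ and $\bar v\in\R^m$ there is $\bar z\in\bar z_0+M\Z^m$ with $\|\bar z-\bar v\|_\infty\le mM\Delta$ such that each $\bar a_i\bar z$ lies between $\bar a_i\bar z_0$ and $\bar a_i\bar v$.
\end{lemma}

\begin{lemma}\label{lem:good}
If $\bar u$ has a solution, then it has a $B$-good solution for some basis $B$.
\end{lemma}
\begin{proof}
Let $\bar z_0$ be a solution, and let $H_i$ be the hyperplane $\bar a_i\bar y=t_i+\varepsilon_i$. Since $0<\varepsilon_i<1$, no integer point lies on $H_i$, and the side on which an integer point lies determines whether it satisfies row $i$. Let $P$ be the intersection of the $h$ closed half-spaces that are bounded by the $H_i$ and contain $\bar z_0$. As $A$ has rank $m$, the polyhedron $P$ has a vertex, and this vertex is $\bar v_B$ for some basis $B$.

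We claim that $\bar v_B\notin H_i$ for $i\notin B$. By Cramer's rule there is a nontrivial relation $\sum_{j\in B\cup\{i\}}\lambda_j\bar a_j=\bar0$ with integers $|\lambda_j|\le\Delta$. If $\bar v_B\in H_i$, then $\sum_j\lambda_j(t_j+\varepsilon_j)=0$. Let $k$ be the largest index with $\lambda_k\ne0$. Multiplying the last equation by $(\Delta+1)^k$ shows that $\Delta+1$ divides $\lambda_k$, which is impossible.

Apply Lemma~\ref{lem:prox} to $\bar z_0$ and $\bar v_B$. The resulting point $\bar z$ lies in $P$, so it satisfies the same rows as $\bar z_0$. It is congruent to $\bar z_0$ modulo $M$, so it satisfies the same modulo constraints. Hence $\bar z$ is a solution. Condition (i) follows from~\eqref{eq:anchor}. Condition (ii) holds because $\bar z$ and $\bar v_B$ both lie in $P$ and neither lies on $H_i$.
\end{proof}

\paragraph{Step II: Local data}
For a basis $B$, put $c_i=t_i-\bar a_i\bar p_B$ and $\tilde c_i=\max(-W,\min(W,c_i))$. The \emph{local data} of $\bar u$ at $B$ consist of
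\begin{itemize}
\item the numbers $\tilde c_1,\dots,\tilde c_h$;
\item for each modulo constraint, with term $t$ and modulus $M'$, the remainder of $t(\bar u,\bar p_B)$ modulo $M'$;
\item the truth values of the inequalities that involve no output.
\end{itemize}
These are $L^{O(1)}$ bits. Each coordinate of $\bar p_B$ is $\fdiv_{|\det A_B|}$ applied to an integer affine function of $\bar u$. So the anchor and the local data are computed from $\bar u$ by a Presburger circuit of size $L^{O(1)}$.

If $\bar e\in\R^m$ and $\|\bar e\|_\infty\le R$, then $|\bar a_i\bar e|\le W-1$. Therefore
\begin{equation}\label{eq:clamp}
\bar a_i(\bar p_B+\bar e)<t_i+\varepsilon_i\iff\bar a_i\bar e<\tilde c_i+\varepsilon_i .
\end{equation}
This has two consequences.
\begin{enumerate}
\item[(L1)] For integer $\bar e\in[-R,R]^m$, the point $\bar p_B+\bar e$ satisfies row $i$ if and only if $\bar a_i\bar e\le\tilde c_i$. Hence the truth of $\varphi(\bar u,\bar p_B+\bar e)$ can be computed in polynomial time from $\bar e$ and the local data.
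\item[(L2)] For each $i\notin B$, the truth of $\bar a_i\bar v_B<t_i+\varepsilon_i$ can be computed in polynomial time from the local data.
\end{enumerate}
To see (L2), note that for $j\in B$ we have $c_j=\bar a_j(A_B^{-1}\bar t_B-\bar p_B)$, so $|c_j|\le\Delta$ and $\tilde c_j=c_j$. Thus the local data determine $\bar v_B-\bar p_B=A_B^{-1}(\bar c_B+\bar\varepsilon_B)$. By~\eqref{eq:anchor}, we may apply~\eqref{eq:clamp} to this vector.

\paragraph{Step III: Assembling the circuit}
A \emph{local solver} for $B$ is a Boolean circuit with the following property. Whenever $\bar u$ has a $B$-good solution, the circuit maps the local data of $\bar u$ at $B$ to an integer vector $\bar e\in[-R,R]^m$ such that $\bar p_B+\bar e$ is a solution.

\begin{proposition}\label{prop:lift}
Given a local solver of size at most $T$ for every basis, one can assemble in polynomial time a Skolem circuit for $\varphi$ of size $\binom{\ell+m}{m}\big(O(T)+L^{O(1)}\big)$.
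\end{proposition}
\begin{proof}
There are at most $\binom{\ell+m}{m}$ bases. For each of them, compute the anchor and the local data, simulate the local solver by Lemma~\ref{lem:basic}(c), and add its output to the anchor. If $\bar u$ has a solution, then by Lemma~\ref{lem:good} one of the resulting vectors is a solution. Lemma~\ref{lem:basic}(b) selects one.
\end{proof}

\paragraph{Step IV: Local solvers}
Now let $\varphi$ be modulo-free. The local data then give the truth values of all atoms other than the rows of $A$. By (ii) and (L2), they also give the truth values that the rows $i\notin B$ take at any $B$-good solution. Only the $m$ rows in $B$ remain.

The local solver tries all $2^m$ assignments of truth values to these rows. For each assignment that makes $\varphi$ true, it searches for $\bar e\in\Z^m$ with
\begin{equation}\label{eq:localip}
\bar a_i\bar e\le\tilde c_i\ \text{ for true rows }i,\qquad
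\bar a_i\bar e\ge\tilde c_i+1\ \text{ for false rows }i,\qquad
-R\le e_j\le R\ \text{ for all }j .
\end{equation}
It returns the first vector found, or $\bar0$ if there is none. By (L1), any vector found yields a solution $\bar p_B+\bar e$. If $\bar z$ is a $B$-good solution, then its own assignment is among those tried, and $\bar z-\bar p_B$ satisfies~\eqref{eq:localip}. So the procedure is correct. The matrix of~\eqref{eq:localip} has rank $m$, no zero row and weight at most $4L$, and the right-hand side has $L^{O(1)}$ bits.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Solve~\eqref{eq:localip} with Theorem~\ref{thm:ip} below. The local procedure then takes time $2^m\Phi(4L,m)^{O(1)}L^{O(1)}$, which is $\Phi(L,m)^{O(1)}$ by~\eqref{eq:phi}. Convert it into a Boolean circuit and apply Proposition~\ref{prop:lift}. Since $\ell\le L$, the number of bases is at most $\Phi(L,m)^3$.
\end{proof}

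\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:sharp}]
Solve~\eqref{eq:localip} with Fact~\ref{fact:rr}. Answers can be checked, and the local data have $L^{O(1)}$ bits. After $L^{O(1)}$ independent repetitions, a union bound shows that one choice of the random bits works for all local data. Fixing these bits gives a local solver of size $(\log4m)^{O(m)}L^{O(1)}$. By Proposition~\ref{prop:lift}, there is a Skolem circuit of size
\begin{equation}\label{eq:sharp}
\binom{\ell+m}{m}(\log4m)^{O(m)}L^{O(1)} .
\end{equation}
This bound is nondecreasing in $\ell$, $m$ and $L$, and $\binom{L+m}{m}\le(2\mathrm eL/m)^m$. Taking logarithms gives the first upper bound. For every constant $c$, the quantity $(2\mathrm e\log^c(4m)/m)^m$ is bounded independently of $m$. Hence~\eqref{eq:sharp} is also at most $L^{m+O(1)}$.
\end{proof}

\subsection*{The lower bounds}

For $K\ge2$ and $m\ge1$, consider the specification
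\[
\delta_{K,m}(x,y_1,\dots,y_m)\;=\;\bigwedge_{j=1}^m\;\bigvee_{c=0}^{K-1}\;\big(y_{j+1}=Ky_j+cy_1\big),
\]
where $y_{m+1}$ stands for $x$. Its size is at most $c_0mK\log K$ for an absolute constant $c_0\ge1$. Choosing the digit $c_j$ in the $j$-th conjunct forces $x=dy_1$, where $d=K^m+\sum_{j=1}^m c_jK^{m-j}$. Put $N=K^m$. Then $d$ ranges over all integers in $[N,2N)$. So an input has a solution exactly when it is a multiple of some $d\in[N,2N)$, and every solution satisfies $x=dy_1$ for such a $d$.

\begin{theorem}\label{thm:lower}
If $N=K^m$ is sufficiently large, every Skolem circuit for $\delta_{K,m}$ has $\Omega(N/\log N)$ nonlinear gates.
\end{theorem}

The proof shows that a small circuit is forced to commute with taking certain midpoints. Fix a circuit with one input and $g$ nonlinear gates. The \emph{type} of $u\in\Z$ records the following information about the computation on $u$:
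\begin{itemize}
\item for each gate $\max(a,b)$, whether $a\ge b$;
\item for each gate $\Eq(a,b)$, whether $a$ is negative, zero or positive;
\item for each division gate, the parity of its output.
\end{itemize}
There are at most $3^g$ types.

\begin{lemma}\label{lem:midpoint}
Let $u,u'$ be odd integers of the same type. Then the value of each gate on $(u+u')/2$ is the average of its values on $u$ and on $u'$.
\end{lemma}
\begin{proof}
We use induction along the circuit. Input gates and affine gates are immediate. For $\max$ and $\Eq$ gates, the recorded condition is preserved under averaging, so the gate acts as the same linear function on all three inputs. Suppose a gate $\fdiv_d$ receives $dq+r$ on $u$ and $dq'+r'$ on $u'$, with $0\le r,r'<d$. On the midpoint it receives $d\,\frac{q+q'}2+\frac{r+r'}2$. Since $q\equiv q'\pmod2$, the number $\frac{q+q'}2$ is an integer. Also $0\le\frac{r+r'}2<d$, so the output is $\frac{q+q'}2$.
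\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathcal P$ be the set of primes strictly between $N$ and $2N$. For each $X\subseteq\mathcal P$, the Chinese remainder theorem gives $u_X>0$ that is $-1$ modulo every prime in $X$ and $1$ modulo every other prime below $2N$. These numbers have two properties.
\begin{enumerate}
\item[(P1)] Each $u_X$ is odd and is not divisible by any $d\in[N,2N)$.
\item[(P2)] If $X\ne X'$, then $(u_X+u_{X'})/2$ is divisible by each prime in the symmetric difference of $X$ and $X'$. In particular, it has a solution.
\end{enumerate}

Take a Skolem circuit with $g$ nonlinear gates, and let $f$ be its output for $y_1$. By (P1), $u_X-df(u_X)\ne0$ for all integers $d\in[N,2N)$. This expression is affine in $d$ and positive at $d=0$. So it is positive on an initial segment of $[N,2N)$ and negative on the rest, which leaves at most $N+1$ sign patterns.

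Suppose that $2^{|\mathcal P|}>3^g(N+1)$. Then there are $X\ne X'$ such that $u_X$ and $u_{X'}$ have the same type and the same sign pattern. Let $u^*$ be their midpoint. By (P2), $u^*=df(u^*)$ for some $d\in[N,2N)$. By Lemma~\ref{lem:midpoint}, however, $u^*-df(u^*)$ is the average of two nonzero numbers of the same sign. This is a contradiction. Hence
\[ g\log3\ge|\mathcal P|-\log(N+1), \]
and $|\mathcal P|\sim N/\ln N$ by the prime number theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and of the lower bounds in Theorem~\ref{thm:sharp}]
Let $\kappa=L/m$, and let $\kappa_0$ be a sufficiently large constant. First assume $\kappa\ge\kappa_0$, and take $K=\lfloor\kappa/(c_0\log\kappa)\rfloor$. Then $|\delta_{K,m}|\le L$. By Theorem~\ref{thm:lower}, the number $g$ of nonlinear gates is $\Omega(K^m/(m\log K))$. For fixed $m$, this is $\Omega(L^m/\log^{m+1}L)$. In general it gives
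\begin{equation}\label{eq:lower}
\log g\ge m\log\kappa-O(m\log\log\kappa),
\end{equation}
and the right-hand side is at least $\frac12m\log\kappa$ by the choice of $\kappa_0$.

Now let $2\le\kappa<\kappa_0$ and $L\ge\kappa_0$. Then $m\log\kappa=O(m)$, so the lower bound in Theorem~\ref{thm:sharp} is trivial. For Theorem~\ref{thm:main}(b), apply the first case with $m'=\lfloor L/\kappa_0\rfloor$ outputs. We have $m/\kappa_0\le m'\le m$ and $L/m'\ge\kappa_0$, so $\log g=\Omega(m)=\Omega(m\log\kappa)$.
\end{proof}

\begin{remark}
The bounds can also be compared without reference to how formulas are encoded. The formula $\delta_{K,m}$ has $\ell=2mK$ inequalities and needs $\Omega\big((\ell/2m)^m/(m\log\ell)\big)$ gates. The upper bound~\eqref{eq:sharp} has the same main term $(\ell/m)^m$.
\end{remark}

\section{Integer Programming with Few Bits per Variable}\label{sec:ip}

When $L/m$ is small, the factor $(\log4m)^{O(m)}$ in~\eqref{eq:sharp} exceeds the bound we are aiming for. The following theorem is what removes it in Theorem~\ref{thm:main}.

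\begin{theorem}\label{thm:ip}
Let $A\in\Z^{h\times m}$ have rank $m$, no zero row and weight $w$, and let $\bar b\in\Z^h$. One can find an integer solution of $A\bar y\le\bar b$, or decide that there is none, in deterministic time $\Phi(w,m)^{O(1)}$ times a polynomial in the length of $\bar b$.
\end{theorem}

We have $m\le h\le w$. Put $\beta=\binom hm$, so that $\beta\le2^w$ and $\beta\le\Phi(w,m)^3$. The algorithm lists the integer points of a few ellipsoids, one of which contains a solution and few other integer points.

\paragraph{Step I: Extreme solutions}
An integer solution $\bar z$ is \emph{extreme} if there is no nonzero $\bar e\in\Z^m$ for which $\bar z+\bar e$ and $\bar z-\bar e$ are both solutions. For a solution $\bar z$, define the positive integers $\sigma_i=b_i-\bar a_i\bar z+1$.

If there is an integer solution, then there is an extreme one. Indeed, choose $\bar z$ to minimize $\prod_i\sigma_i$. If $\bar z\pm\bar e$ were solutions with $\bar e\ne\bar0$, their two products would multiply to $\prod_i(\sigma_i^2-(\bar a_i\bar e)^2)$. This is less than $\prod_i\sigma_i^2$ because $A\bar e\ne\bar0$, so one of the two products would be smaller than that of $\bar z$.

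\begin{lemma}[cf.~\cite{ACH,AAJO}]\label{lem:product}
Let $\bar z$ be extreme, and let $Q=\{\bar e\in\R^m: |\bar a_i\bar e|<\sigma_i\text{ for all }i\}$. Then the sets $\bar y+\frac12Q$, for $\bar y\in\Z^m$, are pairwise disjoint, and there is a basis $B$ with
\begin{equation}\label{eq:volume}
\frac{2^m\prod_{i\in B}\sigma_i}{\sqrt\beta\,|\det A_B|}\le\vol(Q)\le2^m .
\end{equation}
In particular, $\prod_{i\in B}\sigma_i\le2^{2w}$.
\end{lemma}
\begin{proof}
An integer vector $\bar e\in Q$ satisfies $|\bar a_i\bar e|\le b_i-\bar a_i\bar z$ for all $i$. Then $\bar z\pm\bar e$ are solutions, so $\bar e=\bar0$. Since $Q$ is convex and symmetric, the integer translates of $\frac12Q$ are disjoint. This gives $\vol(Q)\le2^m$.

Let $\tilde A$ be the matrix with rows $\bar a_i/\sigma_i$. It maps $Q$ bijectively onto a central $m$-dimensional section of $(-1,1)^h$, and it multiplies volumes by $\det(\tilde A^\top\tilde A)^{1/2}$. By Fact~\ref{fact:vaaler}, $\vol(Q)\ge2^m\det(\tilde A^\top\tilde A)^{-1/2}$. The Cauchy--Binet formula gives
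\[ \det(\tilde A^\top\tilde A)=\sum_{B}\frac{(\det A_B)^2}{\prod_{i\in B}\sigma_i^2}, \]
where the sum is over at most $\beta$ bases. A basis with the largest summand satisfies~\eqref{eq:volume}. The last claim follows from $\sqrt\beta\,|\det A_B|\le2^{2w}$.
\end{proof}

\paragraph{Step II: Ellipsoids with few integer points}
For a basis $B$ and $\bar k\in\N^B$, define
\[ \mathcal E_{B,\bar k}=\Big\{\bar e\in\R^m:\ \sum_{i\in B}\big(\bar a_i\bar e/2^{k_i+1}\big)^2\le m\Big\}. \]

\begin{lemma}\label{lem:ellipsoid}
For every extreme solution $\bar z$ there are $B$ and $\bar k$ such that $\sum_{i\in B}k_i\le2w$, the point $\bar z$ lies in $A_B^{-1}\bar b_B+\mathcal E_{B,\bar k}$, and $G(\mathcal E_{B,\bar k})\le13^m\sqrt\beta$.
\end{lemma}
\begin{proof}
Take $Q$ and $B$ from Lemma~\ref{lem:product}. Put $k_i=\lfloor\log\sigma_i\rfloor$ and $\mathcal E=\mathcal E_{B,\bar k}$. Then $\sum_{i\in B}k_i\le2w$. Since $\sigma_i<2^{k_i+1}$, we have $Q\subseteq\mathcal E$. For $i\in B$ we also have $|\bar a_i(\bar z-A_B^{-1}\bar b_B)|=\sigma_i-1$, so $\bar z-A_B^{-1}\bar b_B\in\mathcal E$.

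The Euclidean ball of radius $\sqrt m$ in $\R^m$ has volume $(\pi m)^{m/2}/\Gamma(m/2+1)\le(2\pi\mathrm e)^{m/2}$. Using $2^{k_i}\le\sigma_i$ and~\eqref{eq:volume}, we get
\[
\vol(\mathcal E)\le(2\pi\mathrm e)^{m/2}\,\frac{2^m\prod_{i\in B}\sigma_i}{|\det A_B|}\le(2\pi\mathrm e)^{m/2}\sqrt\beta\,\vol(Q).
\]
Consider any translate $\bar c+\mathcal E$. The sets $\bar y+\frac12Q$, for the integer points $\bar y$ in this translate, are disjoint and lie in $\bar c+\frac32\mathcal E$. So there are at most $3^m\vol(\mathcal E)/\vol(Q)\le13^m\sqrt\beta$ such points.
\end{proof}

\paragraph{Step III: The algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:ip}]
Go through all bases $B$ and all $\bar k\in\N^B$ with $\sum_ik_i\le2w$. There are at most $\beta\binom{2w+m}{m}=\Phi(w,m)^{O(1)}$ such pairs. For each pair, run the algorithm of Fact~\ref{fact:enum} on $A_B^{-1}\bar b_B+\mathcal E_{B,\bar k}$. Abort the run if it exceeds the time bound that Fact~\ref{fact:enum} guarantees when $G(\mathcal E_{B,\bar k})\le13^m\sqrt\beta$. Test every listed point against $A\bar y\le\bar b$, and report infeasibility if none passes.

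If the system has an integer solution, then it has an extreme one. By Lemma~\ref{lem:ellipsoid}, this solution is listed in a run that is not aborted. Each run takes time $2^{O(m)}\sqrt\beta$ times a polynomial in $w$ and the length of $\bar b$. The claimed bound follows from~\eqref{eq:phi}.
\end{proof}

\section{Synthesis for General Formulas}\label{sec:general}

We now allow modulo constraints on outputs. Following~\cite{ABCZ}, a formula is \emph{$y$-modulo-tame} if in each maximal subformula with root $\wedge$, all modulo constraints involving $y$ have the form $y\equiv r\pmod M$ for a common modulus $M$. We call a specification \emph{tame} if it is $y_j$-modulo-tame for every output $y_j$.

\begin{theorem}\label{thm:general}
For a specification of size $L$ with $m$ outputs, a Skolem circuit can be constructed in deterministic time
\begin{enumerate}
\item[(a)] $2^{O(L)}$ in general, and
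\item[(b)] $\Phi(L,m)^{O(1)}$ if the specification is tame.
\end{enumerate}
Both bounds are optimal up to the constant in the exponent. In particular, $\Smod(L,L)=2^{\Theta(L)}$.
\end{theorem}

The normal form $\mathsf{PSyNF}$ of~\cite{ABCZ} requires tameness together with a semantic condition on local quantification. By (b), for a fixed number of outputs, tameness alone guarantees polynomial-time synthesis.

Without tameness, a few outputs can encode many Boolean choices. The next theorem shows that this is the only additional cost. Let $\Sbool(n)$ be the worst-case size of optimal Boolean Skolem circuits for Boolean formulas of size at most $n$.

\begin{theorem}\label{thm:boolean}
We have
\[ \Smod(L,m)\le\binom{L+m}{m}\Big(O\big(\Sbool(L^{O(1)})\big)+L^{O(1)}\Big). \]
For each fixed $m\ge1$, the function $\Smod(L,m)$ is polynomially bounded in $L$ if and only if $\NP\subseteq\Ppoly$.
\end{theorem}

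\paragraph{Removing modulo constraints}
Write $\varphi=\bigvee_k\psi_k$, where each $\psi_k$ is an atom or has root $\wedge$.

\begin{lemma}\label{lem:mod}
Suppose that in each $\psi_k$, the modulo constraints involving outputs use at most $\mu\le|\varphi|$ distinct pairs $(t,M)$ of term and modulus. Then one can compute in polynomial time a modulo-free $\varphi'$ of size $O(|\varphi|)$, with $\mu$ additional outputs $\bar q$, such that $\varphi$ is equivalent to $\exists\bar q\,\varphi'$.
\end{lemma}
\begin{proof}
Within each $\psi_k$, assign distinct variables from $\bar q$ to the distinct pairs. Let $q$ be assigned to $(t,M)$. Replace $t\equiv r\pmod M$ by $t-Mq=r$, and replace $t\not\equiv r\pmod M$ by
\[ (0\le t-Mq\le r-1)\vee(r+1\le t-Mq\le M-1). \]
Each replacement implies the original atom, so $\varphi'$ implies $\varphi$. Conversely, if $\psi_k$ holds, then its translation holds with $q=\lfloor t/M\rfloor$ for each of its pairs.
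\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:mod} and Theorem~\ref{thm:main}(a), and discard the outputs $\bar q$. This takes time $\Phi(O(L),m+\mu)^{O(1)}$. We can always take $\mu=L$, and for tame specifications we can take $\mu=m$. The two bounds follow from~\eqref{eq:phi}. The formulas of Theorem~\ref{thm:main}(b) have no modulo constraints and are therefore tame. They show that (b) is optimal and, with $m=\lfloor L/2\rfloor$, that (a) is optimal.
\end{proof}

\paragraph{Reduction to Boolean synthesis}
\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
Fix a basis $B$. By (L1), the condition that $\bar e\in[-R,R]^m$ and $\varphi(\bar u,\bar p_B+\bar e)$ holds is decided by a Boolean circuit of size $L^{O(1)}$, reading the local data and the bits of $\bar e$. Introduce one auxiliary output variable per gate. This gives a Boolean specification of size $L^{O(1)}$ whose inputs are the local data. Any Skolem circuit for it is a local solver for $B$, so Proposition~\ref{prop:lift} gives the bound.

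It is shown in~\cite[Section~4]{ABCZ} that $\Sbool$ is polynomially bounded if and only if $\NP\subseteq\Ppoly$. This gives the ``if'' direction. The same section shows that polynomial-size Skolem circuits for all specifications with one input and one output imply $\NP\subseteq\Ppoly$. This gives the converse.
\end{proof}

\paragraph{Consequences for quantified formulas}
Lemma~\ref{lem:product} also sharpens the exponential bound of~\cite{HKMMZ} for quantifier elimination.

\begin{corollary}\label{cor:qe}
Given a quantifier-free $\varphi$ of size $L$, one can compute a quantifier-free equivalent of $\exists\bar y\,\varphi(\bar x,\bar y)$ in time $2^{O(L)}$. In the worst case, $2^{\Omega(L)}$ atoms are necessary.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:mod} we may assume that $\varphi$ is modulo-free. Conjoin $y_j\ge0\vee-y_j\ge0$ for each $j$. Let $A\bar y\le\bar t(\bar x)$ list all inequalities that involve outputs, and put $w=w(A)=O(L)$.

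Suppose $\bar u$ has a solution, and let $I$ be the set of rows that this solution satisfies. Then $A_I$ has rank $m$. Every integer solution of $A_I\bar y\le\bar t_I(\bar u)$ satisfies $\varphi$, because $\varphi$ is monotone in its atoms. By Lemma~\ref{lem:product}, one of these solutions is
\[ \bar z_{B,\bar s}(\bar u)=A_B^{-1}(\bar t_B(\bar u)-\bar s) \]
for a basis $B$ and a vector $\bar s\in\N^B$ with $\prod_i(s_i+1)\le2^{2w}$. Group these vectors $\bar s$ by the values $\lfloor\log(s_i+1)\rfloor$. There are at most $\binom{2w+m}{m}\le2^{3w}$ groups, each with at most $2^{2w}$ members, and there are at most $2^w$ bases. Hence $\exists\bar y\,\varphi$ is equivalent to the disjunction, over at most $2^{6w}$ pairs $(B,\bar s)$, of
\[ \bar z_{B,\bar s}(\bar x)\in\Z^m\ \wedge\ \varphi(\bar x,\bar z_{B,\bar s}(\bar x)). \]
After clearing denominators, each disjunct is a quantifier-free formula of polynomial size.

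For the lower bound, note that $\delta_{2,m}$ has size $O(m)$. By Lemma~\ref{lem:basic}(a), a quantifier-free equivalent of $\exists\bar y\,\delta_{2,m}$ with $k$ atoms gives a circuit with $O(k)$ nonlinear gates. By (P1) and (P2) with $N=2^m$, this circuit is $0$ on every $u_X$ and $1$ on the midpoint of any two distinct ones. By Lemma~\ref{lem:midpoint}, the $u_X$ have pairwise different types. So $3^{O(k)}\ge2^{|\mathcal P|}$, and $k=\Omega(2^m/m)$.
\end{proof}

\begin{corollary}\label{cor:np}
For every fixed $m$, deciding sentences $\exists\bar x\,\forall y_1\cdots\forall y_m\,\psi$ with quantifier-free $\psi$ over $\langle\Z;+,<,0,1\rangle$ is $\NP$-complete.
\end{corollary}
\begin{proof}
The existential fragment is $\NP$-complete (see~\cite{Haase}), which gives hardness. For membership, use Theorem~\ref{thm:main}(a) to build in polynomial time a Skolem circuit $\mathcal C$ for $\neg\psi$. The sentence holds if and only if $\psi(\bar u,\mathcal C(\bar u))$ holds for some $\bar u$. With one variable for each gate of $\mathcal C$, this is an existential sentence of polynomial size.
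\end{proof}

\section{Discussion and Conclusion}\label{sec:conclusion}

The cost of Presburger functional synthesis has two sources. The first is the number of bases: different choices of $m$ constraints can force divisions by different numbers. This gives the unconditional bound $(L/m)^{\Theta(m)}$. The second is Boolean search, which arises when modulo constraints on outputs are unrestricted. By Theorem~\ref{thm:boolean}, a lower bound that exceeds $\binom{L+m}{m}$ by a superpolynomial factor would prove $\NP\not\subseteq\Ppoly$.

One finer question remains open. We do not know whether
\[ \log S(L,m)=(1+o(1))\,m\log(L/m)+O(\log L) \]
holds whenever $L/m\to\infty$. The lower bound holds in this generality by~\eqref{eq:lower}. We have proved the upper bound only when $L/m$ grows faster than every power of $\log L$. In the remaining range, Theorem~\ref{thm:main} determines the exponent up to a constant factor. By Step IV of Section~\ref{sec:main}, a $2^{O(m)}$-time algorithm for general integer programming would close this gap. Our results also leave open the problem, posed in~\cite{ABCZ}, of a normal form that characterizes polynomial-time synthesis.

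\appendix

\section{Additional material on Section~\ref{sec:prelim}}\label{app:phi}

We verify the properties of $\Phi$. Put $\kappa=L/m$. Monotonicity in $L$ and the identity $\Phi(cL,cm)=\Phi(L,m)^c$ are immediate. The derivative of $\ln\Phi$ with respect to $m$ is $\ln(2+\kappa)-\kappa/(2+\kappa)$, which is positive because $\ln x\ge1-1/x$.

Clearly $\Phi\ge2^m$, and Bernoulli's inequality gives $\Phi\ge1+m(1+\kappa)\ge L$. In the other direction, $\Phi=2^m(1+\kappa/2)^m\le2^m\mathrm e^{L/2}\le2^{L+m}$. Next, $\binom{L+m}{m}\le(\mathrm e(1+\kappa))^m\le(2+\kappa)^{3m}$. Finally, $2+\kappa\le\kappa^2$ when $\kappa\ge2$.

\section{Additional material on Section~\ref{sec:main}}\label{app:prox}

\begin{proof}[Proof of Lemma~\ref{lem:prox}]
Let $C$ be the cone of all $\bar g\in\R^m$ such that $\bar a_i\bar g\ge0$ for the rows with $\bar a_i(\bar v-\bar z_0)\ge0$, and $\bar a_i\bar g\le0$ for the other rows. Since $A$ has rank $m$, the cone $C$ is pointed. Each of its extreme rays lies in the kernel of $m-1$ independent rows. By Cramer's rule, the ray is spanned by an integer vector with entries at most $\Delta$ in absolute value.

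The vector $\bar v-\bar z_0$ lies in $C$. By Carath\'eodory's theorem, $\bar v-\bar z_0=\sum_j\lambda_j\bar g_j$ with at most $m$ such vectors $\bar g_j$ and with $\lambda_j\ge0$. Put
\[ \bar z=\bar z_0+\sum_jM\lfloor\lambda_j/M\rfloor\,\bar g_j . \]
Then $\bar z\in\bar z_0+M\Z^m$ and $\|\bar v-\bar z\|_\infty\le mM\Delta$. Both $\bar z-\bar z_0$ and $\bar v-\bar z$ lie in $C$, so each $\bar a_i\bar z$ lies between $\bar a_i\bar z_0$ and $\bar a_i\bar v$.
\end{proof}

\end{document}
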